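# BETHE–SALPETER SPECTRA WITHOUT A DENSE k-POINT GRID: A GRADED PAIR BASIS WITH PROVEN ERROR BOUNDS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We consider the dielectric function of a three-dimensional crystal, including excitonic and local-field effects, at broadening $\eta$. At high accuracy, even linear-scaling Bethe–Salpeter solvers need memory of order $\eta^{-3}$ and time of order $\eta^{-4}$, because they sample the Brillouin zone uniformly. We replace the exciton Hamiltonian by a small non-Hermitian matrix and prove that the error is below any power of $\eta$, for any interaction strength and with the full Coulomb tail. For every $\varepsilon>0$, the memory is $O(\eta^{-\varepsilon})$ away from finitely many frequencies. Across parabolic band edges and van Hove singularities it is $O(\eta^{-1-\varepsilon})$, and the spectrum takes $O(\eta^{-2-\varepsilon})$ operations. The results are analytical; no numerical calculations are reported.

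## INTRODUCTION

First-principles optical spectra are usually obtained in three steps: a density-functional ground state, GW corrections to the bands, and the Bethe–Salpeter equation for the electron-hole pair. The last step is expensive because the pair basis grows with the number $N_k$ of k-points.

Olevano, Albrecht and Reining [1] cut the exciton Hamiltonian into energy blocks and coupled the blocks to first order. This saved two to three orders of magnitude in the memory needed for diagonalization. They kept all pair states and assessed the error by comparison with a full calculation.

Recursion [2] and time propagation [3] avoid diagonalization. With density fitting [4] or Wannier functions [5], they need $O(N_k)$ memory and nearly $O(N_k)$ operations per step. The remaining bottleneck is $N_k$ itself: Ref. [5] uses the equivalent of $61^3$ points for silicon. Hybrid meshes [6], interpolation [7], analytic continuation and tensor networks [8] help in practice. To our knowledge, none of them has an error bound that improves the dependence on $\eta$. Known bounds for finite boxes require a side of order $1/\eta$ [9]. Much better scaling is available without the electron-hole interaction [10], and for localized defects away from van Hove singularities [11].

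In this work we obtain better scaling for the interacting problem. We keep each transition only up to the electron-hole distance from which the pair can still return, and absorb it beyond that distance. The costs for an error $O(\eta^p)$, with $p$ arbitrary, are listed below. The notation $\tilde O(\eta^{-a})$ means $O(\eta^{-a-\varepsilon})$ for any preassigned $\varepsilon>0$.

| Case | Memory | Operations |
|---|---|---|
| Uniform grid, linear-scaling solver | $\tilde O(\eta^{-3})$ | $\tilde O(\eta^{-4})$ per spectrum |
| Regular frequencies and conical points | $\tilde O(1)$ | $\tilde O(1)$ per frequency |
| Parabolic edges and van Hove points | $\tilde O(\eta^{-1})$ | $\tilde O(\eta^{-2})$ per spectrum |
| Crossings of moving bands | $\tilde O(\eta^{-1})$ | no gain claimed |
| Any frequency, bounded joint density of states | $\tilde O(\eta^{-2})$ | no gain claimed |

Several ingredients are known: absorbing potentials [12], phase-space filters [13], positive-commutator estimates for outgoing waves [14], the discreteness of thresholds for analytic bands [15], and windowed Fourier frames [16]. Our contribution is the grading of the basis and of the absorber, together with an error bound that stays uniform through the thresholds, where the exciton Rydberg series accumulate.

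## THE APPROACH

As in Ref. [1], we use static screening and the resonant part of the Hamiltonian, with a fixed number $m$ of valence-conduction band pairs. In a Wannier basis [5], a pair state is a vector $\psi_R\in\mathbb C^m$, where $R\in\mathbb Z^3$ is the electron-hole separation. Put $\psi(k)=\sum_Re^{-ik\cdot R}\psi_R$ and normalize $dk$ so that the zone has volume one. Then

$$
\epsilon_M(\omega)=1+G(z),\qquad G(z)=\langle d,(H-z)^{-1}d\rangle,\qquad H=h(k)+V,\tag{1}
$$

with $z=\omega+i\eta$ and $\eta$ small. The dipole vector $d$ includes the prefactors, and the eigenvalues of $h(k)$ are the transition energies. We assume that $h$ is Hermitian and real analytic, and that $d(k)$ is smooth.

For a matrix function $a(R,k)=\sum_Sa_S(R)e^{ik\cdot S}$, called a symbol, define $(\mathrm{Op}(a)\psi)_R=\sum_Sa_S(R)\psi_{R+S}$. We assume that $V=\mathrm{Op}(v)$ is Hermitian and that $v$ extends to real $R$ with

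$$
|\partial_R^\mu\partial_k^\beta v(R,k)|\le C_{\mu\beta}(1+|R|)^{-1-|\mu|}\quad\text{for all }\mu,\beta.\tag{2}
$$

The constants need not be small.

Condition (2) describes a screened Coulomb tail with its multipole corrections. It holds whenever the kernel is smooth apart from a singularity at $q=k-k'=0$ whose derivatives $\partial_q^\mu\partial_k^\beta$ are $O(|q|^{-2-|\mu|})$. Indeed, the shell $|q|\sim2^{-j}$ contributes $O\big(2^{-j(1+|\mu|)}(1+2^{-j}|R|)^{-p}\big)$ for every $p$, and these bounds sum to (2). Smooth terms, including exchange, decay rapidly in $R$.

Below, constants may depend on the material but not on $\eta$, $\omega$ or the parameter $M$ introduced later.

### The problem

A grid of $L^3$ k-points places the pair in a periodic box of side $L$. The pair lives for a time $1/\eta$, so it can cross the box unless $L\gtrsim1/\eta$.

This restriction is already present for $V=0$. Take $h=-\sum_j\cos k_j$, $d=1$, and an unshifted grid with $L$ large and even. The exact correlation function $\langle d,e^{-iHt}d\rangle$ is $J_0(t)^3$. On the grid, $J_0$ is replaced by $J_0+2\sum_{n\ge1}(-1)^{nL/2}J_{nL}$.

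At $t=L$, the term $n=1$ is of order $L^{-1/3}$ and the others are exponentially small. Since $|a^3-b^3|\ge|a-b|^3/4$ for real $a,b$, the correlation functions differ by at least $c/L$. Fourier transformation gives

$$
\int|G_{\rm grid}-G|\,d\omega\ge cL^{-1}e^{-\eta L}.
$$

The region $|\omega|>4$ contributes $O((3/4)^L)$, because the moments of order below $L$ agree. Thus, for $L\le1/\eta$, the error exceeds $c\eta$ somewhere in $[-4,4]$. An error $o(\eta)$ requires $N_k>\eta^{-3}$. Propagating for a time $1/\eta$ then costs $\eta^{-4}$ operations.

### Analysis of the electron-hole motion

The following classical picture motivates the construction; the proof does not rely on it.

Light creates and destroys pairs near $R=0$, so only pairs that return matter. Consider a pair of speed $s$ whose wave vector lies in a cell of size $\rho$. Beyond the distance $R$, the Coulomb force changes its wave vector by about $1/(sR)$. If $R\gg1/(s\rho)$, the pair stays in its cell and keeps moving outward, so it can be discarded.

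Near a band edge, $s$ and $\rho$ are both comparable to the distance from the edge in k-space. The return time is then $\rho^{-3}$, and refinement can stop at $\rho=\eta^{1/3}$. Near $R=0$, all transitions remain coupled, including those that energy blocks would separate.

### The graded approach

A *grading* is a pair of functions $\rho(k),s(k)$ with values in $[\eta,1]$. On each ball $|k-k_0|\le c\rho(k_0)$, with $c\le1$ fixed, both must stay within a factor two of their values at $k_0$.

We call the grading *admissible at $\omega$* if the following holds for a fixed $\Lambda$. For each $k_0$ there is $F\in\mathbb R^3$ with $|F|\le\Lambda$ such that, with $\rho=\rho(k_0)$ and $s=s(k_0)$,

$$
n\cdot\nabla h(k)+\Lambda\frac{(h(k)-\omega)^2}{s\rho^2}+\Lambda\frac{\eta}{s\rho}\ \ge\ s
\qquad\text{for } |n-F|\le1,\ |k-k_0|\le c\rho .\tag{3}
$$

This $m\times m$ matrix inequality involves only the bands. It says that each pair drifts in a definite direction, is off resonance, or decays before travelling far.

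The standard partition of unity for a slowly varying length scale [17] gives centres $k_\alpha$ and real functions $\chi_\alpha$ with

$$
\sum_\alpha\chi_\alpha^2=1,\qquad|\partial^\beta\chi_\alpha|\le C_\beta\rho_\alpha^{-|\beta|}.
$$

They are supported in balls $|k-k_\alpha|\le c\rho_\alpha/2$ of bounded overlap. Here $\rho_\alpha=\rho(k_\alpha)$ and $s_\alpha=s(k_\alpha)$.

Let $M\ge1$ be the convergence parameter. Choose a smooth $\theta:\mathbb R^3\to[0,1]$ that vanishes for $|X|\le1$ and equals one for $|X|\ge2$. Define the absorber $\Gamma_M$ by

$$
r_\alpha=\frac{M}{s_\alpha\rho_\alpha},\qquad
w_\alpha(R)=\frac{M^{1/2}}{r_\alpha}\,\theta(R/r_\alpha),\qquad
\Gamma_M=\sum_\alpha\chi_\alpha(k)\,w_\alpha(R)\,\chi_\alpha(k).\tag{4}
$$

It satisfies $0\le\Gamma_M\le M^{-1/2}$.

With $\ell_\alpha=\lfloor1/\rho_\alpha\rfloor$, the pair states that we keep are

$$
g_{\alpha x}(k)=\ell_\alpha^{3/2}\chi_\alpha(k)e^{-ik\cdot x},\qquad x\in\ell_\alpha\mathbb Z^3,\quad|x|\le100\,r_\alpha,\tag{5}
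$$

each multiplied by the $m$ unit vectors. The factor 100 is not optimized. Numbering these states from 1 to $N$, we set

$$
A_{ij}=\langle g_i,(H-i\Gamma_M)g_j\rangle,\qquad b_i=\langle g_i,d\rangle,\qquad \widetilde G(z)=b^\dagger(A-z)^{-1}b.\tag{6}
$$

No overlap matrix is needed.

**Theorem 1.** *Fix $\delta>0$ and let $M\ge\eta^{-\delta}$. If the grading is admissible at $\omega$, then for every $p$*

$$
|\widetilde G(z)-G(z)|\le C_{p,\delta}\,M^{-p},\qquad N\le CM^3\int\frac{dk}{(s\rho)^3}.\tag{7}
$$

The bound covers both the real and the imaginary part of $\epsilon_M$. The estimate of $N$ follows from $N\le C\sum_\alpha\rho_\alpha^3r_\alpha^3$ and the bounded overlap. We now prove the error bound.

### Control of the error

Call a quantity *negligible* if it is $O(M^{-p})$ for every $p$. Since $M\ge\eta^{-\delta}$, multiplying by a power of $1/\eta$ preserves this property.

Let $\Gamma$ be $\Gamma_M$ or $\Gamma_{2M}$, and put

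$$
L_\pm=H-\omega\mp i(\Gamma+\eta),\qquad\psi_\pm=L_\pm^{-1}d.
$$

Then $\|\psi_\pm\|\le\|d\|/\eta$. Fix a cell $\alpha$, drop its index from $r,\rho,s$, and write

$$
X=R/r,\qquad K=(k-k_\alpha)/\rho,\qquad\lambda=\frac1{r\rho}=\frac sM.
$$

Let $\mathcal S$ be the class of symbols for which all the sums $\sum_S(1+\rho|S|)^p\sup_R|\partial_X^\mu a_S|$ are bounded uniformly in the parameters. It contains $h$, $\nabla h$, and functions of $X$ with bounded derivatives. It also contains all symbols with bounded $X$- and $K$-derivatives and bounded $K$-support.

For $a,a'\in\mathcal S$, the operator $\mathrm{Op}(a)$ is bounded, and $\mathrm{Op}(a)\mathrm{Op}(a')$ has the symbol $\sum_Sa_S(R)e^{ik\cdot S}a'(R+S,k)\in\mathcal S$. Taylor expansion in $S$ gives

$$
\mathrm{Op}(a)\mathrm{Op}(a')=\sum_{|\mu|<p}\frac{(-i\lambda)^{|\mu|}}{\mu!}\,\mathrm{Op}(\partial_K^\mu a\,\partial_X^\mu a')+O(\lambda^p)\tag{8}
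$$

in operator norm.

Let $\varphi(X)$ be $|X|-64$ or $\mp n\cdot X$, with $n$ as in (3) for $k_0=k_\alpha$. A *$\varphi$-cutoff* is a symbol in $\mathcal S$ supported in $\{\varphi\ge t,\ |K|\le c-t\}$ for some fixed $t>0$. On this set, $|R|/r$ is bounded below. Hence, up to negligible errors:

- A cutoff annihilates $d$, since $d_R$ decays rapidly.
- In a product with a cutoff, $V$ acts as a symbol in $r^{-1}\mathcal S$, by (2).
- In such a product, $\Gamma$ acts as a symbol in $M^{1/2}r^{-1}\mathcal S$. Only the boundedly many cells $\beta$ that meet $|K|\le c$ contribute, and these have $r/16\le r_\beta\le16r$.

For a scalar cutoff operator $Q$, Eq. (8) therefore gives

$$
[h,Q]=O(1/r),\qquad[V,Q]=O(\lambda/r),\qquad[\Gamma,Q]=O(M^{1/2}\lambda/r).\tag{9}
$$

Here and below, $O(y)$ for an operator means $y$ times a cutoff operator, up to an error of arbitrarily high order in $1/M$.

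We say that $\psi$ has *order $\kappa$* for $\varphi$ if every $\varphi$-cutoff $a$ satisfies

$$
\|\mathrm{Op}(a)\psi\|\le CB,\qquad B=\eta^{-1}M^{-\kappa},
$$

where $C$ depends on $a$ only through $t$ and the bounds defining $\mathcal S$. Both $\psi_\pm$ have order zero.

**Lemma 1 (absorption).** *Both $\psi_\pm$ have every order for $\varphi=|X|-64$.*

*Proof.* Suppose $\psi=\psi_\pm$ has order $\kappa$, and let $Q=\chi(K)u(X)$ be a real scalar cutoff. All relevant $w_\beta$ are constant for $|X|\ge64$. On the range of $Q$, the absorber therefore acts as a function of $k$ bounded below by $c'M^{1/2}/r$, up to a negligible error. Also,

$$
\langle Q\psi,\Gamma Q\psi\rangle\le|\langle Q\psi,L_\pm Q\psi\rangle|,\qquad L_\pm Q\psi=Qd+[L_\pm,Q]\psi .
$$

By (9), the last vector has norm at most $CB/r$. Thus $\|Q\psi\|\le CM^{-1/2}B$.

For a given cutoff $a$, choose $\chi u=1$ near its support. Then $\mathrm{Op}(a)=\mathrm{Op}(a)Q$ up to a negligible error, so $\psi$ has order $\kappa+1/2$. Induction finishes the proof. ∎

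**Lemma 2 (no return).** *The state $\psi_\pm$ has every order for $\varphi=\mp n\cdot X$.*

*Proof.* Suppose $\psi=\psi_\pm$ has order $\kappa$. Fix $t>0$ and let $\tau=\varphi-t$. Define $u=e^{-1/\tau}$ and $\tilde u=u/\tau$ for $\tau>0$, and zero otherwise. Both have bounded derivatives, and $\tilde u^2=u\,du/d\tau$.

Let $\chi(K)$ be real, smooth and supported in $|K|<c$. Put $Q=\chi u$ and $P=\chi\tilde u$, with the operators in this order. By (8),

$$
Q^\dagger[h,Q]=\pm\frac ir\,P^\dagger(n\cdot\nabla h)P+O(\lambda/r).
$$

Take the imaginary part of $\langle Q\psi,L_\pm Q\psi\rangle=\langle Q\psi,Qd+[L_\pm,Q]\psi\rangle$. Using (9) and $\Gamma\ge0$, we find for either sign

$$
\eta\|Q\psi\|^2+\frac1r\langle P\psi,(n\cdot\nabla h)P\psi\rangle\le CM^{-1/2}\,\frac sr\,B^2.\tag{10}
$$

The equation for $\psi$ also gives

$$
(h-\omega)P\psi=Pd+[L_\pm,P]\psi-VP\psi\pm i(\Gamma+\eta)P\psi,
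$$

so $\|(h-\omega)P\psi\|\le C(M^{1/2}/r+\eta)B$.

The vector $P\psi$ is supported in $|K|<c$, so (3) applies to it. Since $rs\rho=M$ and $\eta\le\rho$, the two terms containing $\Lambda$, divided by $r$, contribute at most

$$
C\left[\frac1{M\rho}\left(\frac M{r^2}+\eta^2\right)+\frac\eta M\right]B^2\le\frac CM\left(\frac sr+\eta\right)B^2.
$$

Hence (10) implies

$$
\eta\|Q\psi\|^2+\frac sr\|P\psi\|^2\le CM^{-1/2}\left(\eta+\frac sr\right)B^2.\tag{11}
$$

Now split

$$
u=\big(1-\theta(X/100)\big)\,\tau\,\tilde u+\theta(X/100)\,u.
$$

The second term contributes negligibly to $Q\psi$, by Lemma 1. In the first, the factor multiplying $\tilde u$ belongs to $\mathcal S$. Thus $\|Q\psi\|\le C\|P\psi\|+C\lambda B$. Together with (11), this gives $\|Q\psi\|\le CM^{-1/4}B$.

For a given cutoff $a$, choose $t$ and $\chi$ so that $\varphi\ge2t$ and $\chi=1$ on its support. Then $a/u\in\mathcal S$ and $\mathrm{Op}(a)=\mathrm{Op}(a/u)Q+O(\lambda)$. So $\psi$ has order $\kappa+1/4$, and induction finishes the proof. ∎

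*Proof of Theorem 1.* We first show that the absorber changes the spectrum negligibly. Let $G_M=\langle d,(H-i\Gamma_M-z)^{-1}d\rangle$. Define $\psi_+$ with $\Gamma_M$ and $\psi_-$ with $\Gamma_{2M}$. The resolvent identity gives

$$
G_M-G_{2M}=i\langle\psi_-,(\Gamma_M-\Gamma_{2M})\psi_+\rangle.\tag{12}
$$

Cell $\alpha$ contributes an operator $\chi_\alpha w\chi_\alpha$, with $w(X)\in\mathcal S$ real and supported in $|X|\ge1$. At every such $X$, one of the six vectors $n=F\pm e_j$, where the $e_j$ are the coordinate vectors, satisfies $|n\cdot X|\ge1/\sqrt3$.

A smooth partition therefore splits $w$ into twelve real pieces in $\mathcal S$, each supported in a half-space $\mp n\cdot X\ge1/4$. By Lemma 2, each resulting Hermitian operator is negligible on $\psi_+$ or on $\psi_-$. There are $O(\eta^{-3})$ cells at most, so (12) is negligible.

Apply this to $M,2M,4M,\dots$ and sum. Since $\|\Gamma_{M'}\|\to0$ as $M'\to\infty$, we have $G_{M'}\to G$. Hence $G_M-G$ is negligible.

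It remains to truncate. Let $J$ map $\psi$ to its coefficients $\langle g_{\alpha x},\psi\rangle=\ell_\alpha^{3/2}(\chi_\alpha\psi)_x$ for all $x\in\ell_\alpha\mathbb Z^3$. The support of $\chi_\alpha$ lies in a cube of side $2\pi/\ell_\alpha$. Parseval's identity on these cubes gives $J^\dagger J=\sum_\alpha\chi_\alpha^2=1$.

Let $\Pi$ select the coefficients kept in (5). By Lemma 1, $y=(1-\Pi)J\psi_+$ is negligible. Moreover,

$$
(A-z)\,\Pi J\psi_+=b-\Pi J(H-i\Gamma_M)J^\dagger y.
$$

Since $\operatorname{Im}A\le0$, we have $\|(A-z)^{-1}\|\le1/\eta$. Therefore $\widetilde G$ differs negligibly from $b^\dagger\Pi J\psi_+=G_M-\langle Jd,y\rangle$, and hence from $G$. ∎

## RESULTS FOR THREE-DIMENSIONAL CRYSTALS

We now construct admissible gradings on a fixed compact frequency interval $I$.

### Regular frequencies

Call $(k,E)$ *stationary* if there is a density matrix $\sigma$ with

$$
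(h(k)-E)\sigma=0,\qquad\operatorname{tr}\sigma\nabla h(k)=0.\tag{13}
$$

Its energy $E$ is then a *threshold*. For a nondegenerate band, (13) means that the group velocity vanishes. The next lemma is a variant of results of Gérard and Nier [15].

**Lemma 3.** *(i) There are finitely many thresholds.*

*(ii) For a compact set of non-stationary pairs $(k_0,E)$, there are constants $c,\Lambda$ and, for each pair, a vector $F$ with $|F|\le\Lambda$ such that*

$$
n\cdot\nabla h(k)+\Lambda(h(k)-E)^2\ge4\qquad\text{for }|n-F|\le1,\ |k-k_0|\le c.
$$

*Part (ii) holds for any smooth Hermitian matrix function.*

*Proof.* (i) The triples $(k,E,\sigma)$ satisfying (13) form a compact semianalytic set. Such a set is a finite union of connected analytic manifolds [18]. Along a curve in one of them, $E=\operatorname{tr}\sigma h$, so $\dot E=\operatorname{tr}\dot\sigma(h-E)$.

The range of $h-E$ lies in $\ker\sigma$. For $\xi\in\ker\sigma$, the nonnegative function $\langle\xi,\sigma\xi\rangle$ is at a minimum, so $\langle\xi,\dot\sigma\xi\rangle=0$. Thus $\dot E=0$, and $E$ is constant on each manifold.

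(ii) The vectors $\operatorname{tr}\sigma\nabla h(k_0)$, with $\sigma$ a density matrix on $\ker(h(k_0)-E)$, form a compact convex set that excludes zero. By separation, we can choose $F$ so that $n\cdot\nabla h\ge6$ as a form on this kernel, for all $|n-F|\le1$.

On the orthogonal complement, $(h-E)^2$ is positive definite. For large $\Lambda$, the full matrix is therefore at least 5. Continuity and a finite covering give the claim. ∎

Since $\rho,s\le1$, part (ii) implies (3) for any grading, as long as $(k_0,\omega)$ stays a fixed distance from the stationary pairs. Taking $\rho=s=1$ gives the first result.

**Theorem 2.** *If $I$ avoids the finitely many thresholds, a single matrix of size $N\le CM^3$ satisfies (7) throughout $I$.*

This allows arbitrary band crossings, strongly bound excitons and arbitrarily narrow resonances.

### Band edges and van Hove singularities

Near a stationary pair $(k_*,E_*)$, an analytic unitary $U(k)$ separates the bands involved:

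$$
D=U^\dagger hU=h_1\oplus h_2,\qquad h_1(k_*)=E_*,
$$

with $h_2(k_*)-E_*$ invertible. Suppose that

$$
h_1(k_*+q)=E_*+f(q)+O(|q|^{\nu+1}),\tag{14}
$$

where $f$ is a homogeneous matrix polynomial of degree $\nu$, and that no pair $(q,0)$ with $q\ne0$ is stationary for $f$. We call the point *conical* if $\nu=1$ and *parabolic* if $\nu=2$.

Parabolic points include all four van Hove types with an invertible effective-mass tensor. They also include degenerate extrema with definite $f$, such as an edge formed by heavy and light holes. Ordinary Weyl and Dirac points are conical.

By splitting $I$, we may assume that it contains one threshold.

**Theorem 3.** *Suppose that this threshold comes from finitely many conical or parabolic points. Then a single matrix of size $N\le CM^3/\eta$ satisfies (7) throughout $I$. If all the points are conical, $N\le CM^3\log(1/\eta)$.*

*Proof.* Fix $a\le1$ so that the balls $|k-k_*|\le2a$ are disjoint. In each of them take

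$$
\rho=\min\left\{1,\ \max\left(|k-k_*|/a,\ \eta^{1/(2\nu-1)}\right)\right\},\qquad s=\rho^{\nu-1},\tag{15}
$$

and take $\rho=s=1$ elsewhere. The integral of $\rho^{-3\nu}$ is $O(\log(1/\eta))$ for $\nu=1$ and $O(1/\eta)$ for $\nu=2$.

By Lemma 3, we need only check (3) for $(k_0,\omega)$ near $(k_*,E_*)$, where $\rho=\rho(k_0)$ is small. Put $k=k_*+\rho y$ and $\omega=E_*+\rho^\nu\Omega$. The function $\tilde f(y)=\rho^{-\nu}(h_1-E_*)$ equals $f(y)+O(\rho)$ in $C^1$ on $|y|\le2$. For the block $h_1$, the left side of (3) divided by $s$ is

$$
n\cdot\nabla\tilde f+\Lambda(\tilde f-\Omega)^2+\Lambda\eta\rho^{1-2\nu}.\tag{16}
$$

If $\rho^{2\nu-1}=\eta$, or if $|\Omega|$ exceeds a large constant, then (16) is at least 3 for $F=0$ and large $\Lambda$.

Otherwise the centre satisfies $|y_0|=a$, and $\Omega$ is bounded. Euler's identity $y\cdot\nabla f=\nu f$ shows that a stationary pair of $f$ must have $\Omega=0$. By hypothesis it must then have $y=0$. Lemma 3(ii) therefore applies to $f$ on our compact set, and (16) is at least 3 for small $\rho$.

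The same bound holds for $h_2$ with large $\Lambda$, since $h_2-\omega$ is uniformly invertible. Finally,

$$
U^\dagger(\nabla h)U=\nabla D+[U^\dagger\nabla U,\,D-\omega].
$$

On a unit vector $\xi$, the commutator contributes at most

$$
C\|(D-\omega)\xi\|\le s+C^2\|(D-\omega)\xi\|^2/s.
$$

Increasing $\Lambda$, with $F$ unchanged, absorbs the last term and proves (3). ∎

The cosine band used above has only parabolic points. For it, the dimension drops from more than $\eta^{-3}$ to $\tilde O(\eta^{-1})$, and the latter bound persists for every interaction satisfying (2).

### The remaining frequencies

Other thresholds can occur, for example where two bands cross with opposite velocities. For these we let the grading depend on $\omega$. Let $\Delta_1(k)\le\Delta_2(k)$ be the two smallest distances from $\omega$ to the eigenvalues of $h(k)$, counted with multiplicity. Both functions are Lipschitz. The volume bounds below are assumed for $0<t\le1$ and $\omega\in I$.

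**Theorem 4.** *For each $\omega\in I$, the error bound (7) holds with the following dimensions.*

*(i) If $\operatorname{vol}\{\Delta_1\le t\}\le Ct$, then $N\le CM^3\eta^{-2}$.*

*(ii) If the simple eigenvalues in a neighbourhood of $I$ have speeds bounded away from zero, and $\operatorname{vol}\{\Delta_2\le t\}\le Ct^2\log(2/t)$, then $N\le CM^3\eta^{-1}\log(1/\eta)$.*

Part (i) needs only a bounded joint density of states. Part (ii) covers smooth moving bands whose constant-energy surfaces meet transversally or with nondegenerate tangency.

*Proof.* Take $s=1$ and $\rho=\min\{1,\max(\eta,\Delta_j)\}$, with $j=1$ in (i) and $j=2$ in (ii). Summing over dyadic values of $\rho$ gives the dimensions.

If $\rho(k_0)=\eta$, the term containing $\eta$ gives (3) with $F=0$. If $\Delta_1(k_0)$ is at least a fixed multiple of $\rho$, the quadratic term does the same for small $c$. This proves (i).

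In the remaining case of (ii), the eigenvalue nearest to $\omega$ is simple and lies near $I$. Let $\xi$ be its unit eigenvector. Choose a bounded $F$ along its velocity so that $\langle\xi,(n\cdot\nabla h)\xi\rangle\ge3$. Since

$$
(h(k_0)-\omega)^2/\rho^2\ge1-|\xi\rangle\langle\xi|,
$$

the left side of (3) is at least 2 at $k_0$, for a fixed large $\Lambda$. On the ball we have $2(h(k)-\omega)^2\ge(h(k_0)-\omega)^2-Cc^2\rho^2$. Doubling $\Lambda$ and decreasing $c$ gives (3). ∎

Part (i) is a controlled form of the energy selection in Ref. [1]: at separation $R$, one needs only the transitions within about $M/|R|$ of $\omega$.

### Memory and operation count

Set $M=\eta^{-\delta}$ with $\delta$ small. We count arithmetic operations and treat the evaluation of a Wannier matrix element of $H$ or $d$ as one operation. The preceding GW and screening calculations are not included.

**Storage.** In Theorems 2 and 3 there are $O(\log(1/\eta))$ cells. In real space, $g_{\alpha x}$ is a plane wave times a rapidly decaying envelope of width $\ell_\alpha$ centred at $x$. An entry of $A$ between $(\alpha,x)$ and $(\beta,x')$ is thus negligible unless $|x-x'|\le M\max(\ell_\alpha,\ell_\beta)$.

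Each $(\alpha,x)$ has $O(M^3)$ such partners in every cell with $\ell_\beta\ge\ell_\alpha$. Hence $\tilde O(N)$ entries suffice. Dropping the others has a negligible effect, since $\|(A-z)^{-1}\|\le1/\eta$.

**Assembly.** Up to a negligible error, each entry is a sum over hoppings $|S|\le M$ and over $R$ in a cube of side $CM\min(\ell_\alpha,\ell_\beta)$. The summand is a plane wave times an amplitude that is smooth on the scale $\min(\ell_\alpha,\ell_\beta,1+|R|)$. The absorber terms have the same form.

Divide the cube into $O(M^6\log(1/\eta))$ boxes whose sides are $1/M$ times this scale, or single sites where that is smaller than one. Polynomial interpolation of fixed degree then gives any prescribed accuracy $M^{-p}$. A polynomial times a plane wave can be summed in closed form, and boxes too small for interpolation are summed directly. Each envelope value follows from a trapezoidal rule with $O(M^3)$ points. An entry of $A$, and likewise of $b$, therefore costs $\tilde O(1)$.

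**Solution.** When $N=\tilde O(1)$, a direct solution of (6) costs $\tilde O(1)$ per frequency. Otherwise we use

$$
\widetilde G(z)=i\int_0^\infty e^{izt}\,b^\dagger e^{-iAt}b\,dt.\tag{17}
$$

Here $\|A\|\le C$ and $e^{-iAt}$ is a contraction. It suffices to take $O(\eta^{-1}\log(1/\eta))$ unit time steps, each with a Taylor polynomial of degree $O(\log(1/\eta))$. For Theorem 3 this gives $O(1/\eta)$ frequency points in $\tilde O(\eta^{-2})$ operations and $\tilde O(\eta^{-1})$ memory.

For Theorem 4, we recompute the entries when needed, so the memory is again $\tilde O(N)$. This establishes the costs listed in the Introduction.

## OUTLOOK

The bounds are asymptotic in $\eta$ at a fixed number of bands. We have not estimated the constants, which deteriorate when thresholds lie close together. At modest accuracy a uniform grid may need far fewer than $\eta^{-3}$ points, so only an implementation can locate the practical crossover. The required input is of the kind already produced in Ref. [5].

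We have not treated antiresonant coupling or dynamical screening. A fast multiplication by $A$ for the frequency-dependent gradings of Theorem 4 also remains open.

## CONCLUSIONS

We have shown that the Bethe–Salpeter spectrum is determined, to any power of the broadening, by a small region of the electron-hole phase space. This region can be found from the band structure alone, and no expansion in the interaction is involved.

Away from finitely many frequencies, the required memory grows more slowly than any preassigned power of $1/\eta$. Across parabolic edges and van Hove singularities, the memory exponent falls from three to one and the time exponent from four to two, up to an arbitrarily small loss. At every other frequency, a bounded joint density of states suffices to lower the memory exponent to two.

## REFERENCES

[1] V. Olevano, S. Albrecht and L. Reining, *Ab initio calculations of response properties including the electron-hole interaction*, arXiv preprint (October 2000).

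[2] L. X. Benedict, E. L. Shirley and R. B. Bohn, Phys. Rev. Lett. **80**, 4514 (1998).

[3] W. G. Schmidt, S. Glutsch, P. H. Hahn and F. Bechstedt, Phys. Rev. B **67**, 085307 (2003).

[4] F. Henneke et al., arXiv:1907.02827.

[5] K. Merkel and F. Ortmann, arXiv:2309.06834.

[6] M. Rohlfing and S. G. Louie, Phys. Rev. B **62**, 4927 (2000); F. Fuchs et al., arXiv:0805.0659.

[7] D. Kammerlander et al., arXiv:1209.1509; I. M. Alliati, D. Sangalli and M. Grüning, arXiv:2108.11174; S. Mocatti et al., arXiv:2611.00928.

[8] I. Duchemin and X. Blase, arXiv:2606.10849; A. Moustaj et al., arXiv:2603.02011.

[9] M.-S. Dupuy and A. Levitt, arXiv:2102.09841.

[10] J. Kaye et al., arXiv:2211.12959.

[11] I. Duchemin, L. Genovese, E. Letournel, A. Levitt and S. Ruget, arXiv:2204.07063.

[12] D. Neuhauser and M. Baer, J. Chem. Phys. **90**, 4351 (1989). For model excitons, see S. Glutsch, *Excitons in Low-Dimensional Semiconductors* (Springer, 2004).

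[13] A. Soffer and C. Stucchio, J. Comput. Phys. **225**, 1218 (2007).

[14] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); H. Isozaki and H. Kitada, J. Funct. Anal. **57**, 270 (1984).

[15] C. Gérard and F. Nier, J. Funct. Anal. **152**, 202 (1998); F. Nier and C. Gérard, arXiv:2310.01094.

[16] I. Daubechies, A. Grossmann and Y. Meyer, J. Math. Phys. **27**, 1271 (1986).

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 1.4.10.

[18] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988), Section 2.
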